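\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\HT}{\mathrm{HT}}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Half-turn symmetric alternating-sign matrices\\ with a prescribed central height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Razumov and Stroganov expressed the square-ice partition function of half-turn symmetric alternating-sign matrices of odd order through the determinants of Izergin and Kuperberg. We extend their formula by a free parameter which records the height at the centre of the matrix. This gives the exact distribution of the central height for every order $n$. For anisotropy $-1\le\Delta<1$ we prove that the central height is asymptotically Gaussian, with variance asymptotic to $2\log n/(\pi\arccos\Delta)$. For $\Delta<-1$ its variance stays bounded. For a uniformly random half-turn symmetric alternating-sign matrix the variance is $6\pi^{-2}\log n+O(1)$.
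\end{abstract}

\section{Introduction}

A square matrix is called an alternating-sign matrix if each of its rows and columns sums to $1$ and has all its partial sums in $\{0,1\}$. Such matrices were counted by Zeilberger \cite{Zei} and then by Kuperberg \cite{Kup96}, who used the square-ice model. Robbins \cite{Rob} conjectured formulas for the number of those which are invariant under the half-turn. Kuperberg \cite{Kup02} settled the case of even order by factoring the partition function into two determinants. Razumov and Stroganov \cite{RS} settled the case of odd order. Their main theorem writes the partition function as a sum of two products of the same determinants.

Later work concerns mostly even order. Bleher and Liechty \cite{BL} found the asymptotics of Kuperberg's partition function. Hagendorf and Morin-Duchesne \cite{HM} met a one-parameter deformation of his second determinant in a spin-one chain, and related it to half-turn symmetric matrices at the two values of the parameter covered by \cite{Kup02}.

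In this paper we show that the deformation parameter counts the height at the centre of the matrix, and we extend the theorem of Razumov and Stroganov to all its values. The extension gives access to height fluctuations in the bulk. For uniform alternating-sign matrices, recent preprints establish the limit shape \cite{BO} and the fluctuations at the arctic curve \cite{Liao}. In the whole plane, convergence of the six-vertex height function to the Gaussian free field is obtained in \cite{DKLM} for $-1\le\Delta\le-1/2$, and in the preprint \cite{OAI} for isotropic weights with $-1\le\Delta<1$. We know of no earlier central limit theorem for a bulk height under domain wall boundary conditions, with or without symmetry, away from the free-fermion point.

Section 2 collects what we need about the domain wall model and the deformed determinant.

In Section 3 we introduce the central height and compute the refined partition function, first for even order (Lemma \ref{l:even}) and then for odd order (Theorem \ref{t:1}). We then separate the two values of the central entry (Theorem \ref{t:2}). Theorems 1 and 2 of \cite{RS} are recovered by setting the new parameter equal to $1$.

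Section 4 gives two determinant representations for homogeneous weights.

In Section 5 we enumerate the matrices by their central height. We also show that for $\Delta<1$ the generating polynomials have only real zeros, once the central entry is fixed (Theorem \ref{t:3}).

In Section 6 we determine the fluctuations of the central height for all positive weights with $\Delta<1$ (Theorem \ref{t:4}). They undergo a roughening transition at $\Delta=-1$.

\section{Square-ice model with domain wall boundary}

\subsection{Definition of the model}

We use Kuperberg's notation $\bar x=x^{-1}$, $\sigma(x)=x-\bar x$. Given a parameter $a$ and spectral parameters $x_i$, $y_j$, put
\[
\alpha_{ij}=\sigma(ax_i\bar y_j),\qquad \beta_{ij}=\sigma(a\bar x_iy_j),\qquad c=\sigma(a^2).
\]
The partial sums of an alternating-sign matrix encode the arrows of a state of square ice with domain wall boundary. In matrix language the weights of \cite{RS} are as follows. Consider a cell whose row carries $x_i$ and whose column carries $y_j$. A nonzero entry has weight $c$. A zero has weight $\alpha_{ij}$ if the sum of the entries to its left equals the sum of the entries above it, and weight $\beta_{ij}$ otherwise.

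Let $Z_k(\bm x,\bm y)$ be the sum, over the alternating-sign matrices of order $k$, of the product of the weights of all cells. The Izergin--Korepin formula \cite{ICK,Kup02} states that
\begin{equation}\label{e:IK}
Z_k(\bm x,\bm y)=\Omega_k\det_{1\le i,j\le k}\Bigl(\frac{c}{\alpha_{ij}\beta_{ij}}\Bigr),\qquad
\Omega_k=\frac{\prod_{i,j=1}^k\alpha_{ij}\beta_{ij}}{\prod_{i<j}\sigma(\bar x_ix_j)\sigma(y_i\bar y_j)}.
\end{equation}

\subsection{A lemma on strips}

Let $\kappa\in\{0,1\}^n$. Consider the $k\times n$ arrays with row sums $1$ and column sums $\kappa_1,\dots,\kappa_n$, all of whose partial sums from the left and from the top lie in $\{0,1\}$. Denote their total weight by $F_\kappa(x_1,\dots,x_k;y_1,\dots,y_n)$. Part (b) of the next lemma is a vanishing property of the kind known as a wheel condition.

\begin{lemma}\label{l:strip}
The function $F_\kappa$ has the following properties.
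\begin{itemize}
\item[\rm(a)] It is symmetric in $x_1,\dots,x_k$.
\item[\rm(b)] It vanishes if $k\ge2$ and $x_1=\bar ay_j$, $x_2=ay_j$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the usual consequence of the Yang--Baxter equation \cite{Kup02}. A crossing attached to the left ends of two adjacent rows can be pulled through to their right ends. In both positions its state is forced and it has the same weight, which is not identically zero.

We prove (b) by induction on $j$, treating $y_1,\dots,y_n$ as independent variables. Let $j=1$. If the entry $(1,1)$ is zero, it has weight $\alpha_{11}=0$. Otherwise the entry $(2,1)$ is a zero of weight $\beta_{21}=0$.

For $j>1$ attach a crossing to the upper ends of columns $j-1$ and $j$. Its state is forced, so $F_\kappa$ is multiplied by a nonzero Laurent polynomial in $y_{j-1}\bar y_j$. Pull the crossing to the bottom by the Yang--Baxter equation. The result is a linear combination of functions $F_{\kappa'}$ with $y_{j-1}$ and $y_j$ interchanged, and these vanish by the induction hypothesis.
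\end{proof}

\subsection{The deformed determinant}

With a new parameter $s$ define
\begin{equation}\label{e:K}
K_k(\bm x,\bm y;s)=\Omega_k\det_{1\le i,j\le k}\Bigl(\frac{s}{\alpha_{ij}}+\frac{\bar s}{\beta_{ij}}\Bigr),
\end{equation}
and put $Z_0=K_0=1$. Determinants of this form are known. Besides \cite{HM}, they occur in the theory of Macdonald polynomials \cite{War} and, in the rational case, under the name of modified Izergin determinants \cite{BPS}.

We say that a function has \emph{width} $d$ in $x$ if it is a linear combination of $x^{-d},x^{-d+2},\dots,x^d$. Such a function is determined by its values at $d+1$ nonzero points with distinct squares. We also write
\[
B_k=\prod_{i=2}^k\beta_{1i}\beta_{i1},
\]
and a prime on $\bm x$ or $\bm y$ means that the first coordinate is deleted.

\begin{lemma}\label{l:K}
The functions $Z_k$ and $K_k$ have the following properties.
\begin{itemize}
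\item[\rm(a)] They are symmetric in the $x_i$ and in the $y_j$. In each of these variables $Z_k$ has width $k-1$ and $K_k$ has width $k$.
\item[\rm(b)] They are invariant under $(\bm x,\bm y,s)\to(\bar{\bm x},\bar{\bm y},\bar s)$.
\item[\rm(c)] If $y_1=ax_1$, then $Z_k=cB_kZ_{k-1}(\bm x',\bm y')$ and $K_k=scB_kK_{k-1}(\bm x',\bm y';s)$.
\item[\rm(d)] They vanish if $k\ge2$ and $x_1=\bar ay_j$, $x_2=ay_j$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The determinant in \eqref{e:K}, multiplied by $\prod\alpha_{ij}\beta_{ij}$, is antisymmetric in the $x_i$ and in the $y_j$, and has width $2k-1$ in each of them. It is therefore divisible by the denominator of $\Omega_k$, and the quotient has width $k$. For $Z_k$ both widths are smaller by one. This gives (a).

Inversion of the spectral parameters interchanges $\alpha_{ij}$ and $\beta_{ij}$ and preserves $\Omega_k$, which gives (b).

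If $y_1=ax_1$, then $\alpha_{11}=0$, and only the terms of the determinant containing the entry $(1,1)$ survive. Moreover $\beta_{11}=c$, $\alpha_{1i}=\sigma(y_1\bar y_i)$ and $\alpha_{i1}=\sigma(\bar x_1x_i)$. This gives (c).

In (d) we may take $j=1$, and then $B_k$ contains the factor $\beta_{21}=0$.
\end{proof}

\section{Half-turn symmetric square ice with a weight at the centre}

\subsection{The central height}

From now on $A$ is an alternating-sign matrix of order $n$ with $A_{ij}=A_{n+1-i,n+1-j}$, and $m=\lfloor n/2\rfloor$. Let $h$ be the sum of the entries of its upper left $m\times m$ block, let $h'$ be the same sum for the upper right block, and put
\[
H=h-h'.
\]
The entries of the first $m$ rows add up to $m$. If $n$ is odd, the upper half of the middle column contributes $0$ to this sum when the central entry is $1$, and contributes $1$ when it is $-1$. Hence
\begin{equation}\label{e:Hh}
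H=\begin{cases}2h-m,&\text{if $n$ is even or the central entry is $1$},\\
2h-m+1,&\text{if the central entry is $-1$}.\end{cases}
\end{equation}
The height function of $A$ takes the value $i+j-2\sum_{k\le i,\,l\le j}A_{kl}$ on the face $(i,j)$. By \eqref{e:Hh} its value at the centre is $n/2-H$, where for odd $n$ we average over the four central faces. We therefore call $H$ the \emph{central height}.

As in \cite{Kup02,RS}, for $i\le\lceil n/2\rceil$ rows $i$ and $n+1-i$ carry the parameter $x_i$, and columns $i$ and $n+1-i$ carry $y_i$. Two cells exchanged by the half-turn then have equal weights. Let $W(A)$ be the product of these weights, one for each pair; the central cell contributes nothing. Define
\[
Z_\HT(n;\bm x,\bm y;s)=\sum_A s^{H}\,W(A).
\]
For $s=1$ this is the partition function studied in \cite{RS}.

\begin{lemma}\label{l:HT}
The function $Z_\HT(n;\bm x,\bm y;s)$ has the following properties.
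\begin{itemize}
\item[\rm(a)] It is symmetric in $x_1,\dots,x_m$ and in $y_1,\dots,y_m$, and has width $n-1$ in each of these variables.
\item[\rm(b)] It is invariant under $(\bm x,\bm y,s)\to(\bar{\bm x},\bar{\bm y},\bar s)$.
\item[\rm(c)] If $n\ge2$ and $y_1=ax_1$, then it equals $sc^2B_mB_{n-m}\,Z_\HT(n-2;\bm x',\bm y';s)$.
\item[\rm(d)] If $n=2m+1\ge5$, it vanishes for $x_1=\bar ay_{m+1}$, $x_2=ay_{m+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $A$ is determined by its first $m$ rows. Let $\kappa$ be their vector of column sums. For even $n$ these rows can be completed if and only if $\kappa_j+\kappa_{n+1-j}=1$ for all $j$. For odd $n$ they can be completed if and only if the numbers $1-\kappa_j-\kappa_{n+1-j}$ form an admissible middle row. The weights of that row depend on the array only through $\kappa$, and so does $H=\sum_{j\le m}(\kappa_j-\kappa_{n+1-j})$.

Thus $Z_\HT$ is a linear combination of the functions $F_\kappa(x_1,\dots,x_m;y_1,y_2,\dots,y_2,y_1)$ with coefficients free of $x_1,\dots,x_m$. Lemma \ref{l:strip} gives (d) and the symmetry in $x_1,\dots,x_m$. The first row contains exactly $n-1$ zeros, which gives the width. Transposition preserves $H$, so $Z_\HT(n;\bm x,\bm y;s)=Z_\HT(n;\bar{\bm y},\bar{\bm x};s)$. This completes (a).

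Reversing the order of the columns changes the sign of $H$ and interchanges the two kinds of zeros. This gives (b).

If $y_1=ax_1$, only matrices with $A_{11}=A_{nn}=1$ contribute. Their other border entries are zeros with weights of type $\beta$. Deleting the border leaves an arbitrary half-turn symmetric alternating-sign matrix of order $n-2$, keeps the weights of its cells, and lowers $H$ by one. The pairs of border cells are represented by the first row and the cells $(i,1)$ with $1<i<n$. The two corners give $c\beta_{11}=c^2$ and the other cells give $B_mB_{n-m}$. This proves (c).
\end{proof}

\subsection{Matrices of even order}

For $s^2=\pm1$ the next lemma is due to Kuperberg \cite{Kup02}. Once the statistic $H$ is chosen, his argument works for every $s$.

\begin{lemma}\label{l:even}
One has $Z_\HT(2m;\bm x,\bm y;s)=Z_m(\bm x,\bm y)\,K_m(\bm x,\bm y;s)$.
\end{lemma}

\begin{proof}
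Both sides equal $1$ for $m=0$. For $m\ge1$ both have width $2m-1$ in $x_1$. By induction and parts (c) of Lemmas \ref{l:K} and \ref{l:HT}, they agree at $x_1=\bar ay_1$. By parts (a) and (b) they then agree at all the $2m$ points $x_1=a^{\pm1}y_j$.
\end{proof}

\subsection{Main theorem}

For odd order the recursion gives one interpolation point too few. In \cite{RS} the missing information comes from an analysis of leading terms. We obtain it from the vanishing property (d) instead.

Let $n=2m+1$. We abbreviate by $Z_k$ and $K_k$ the functions \eqref{e:IK} and \eqref{e:K} of $x_1,\dots,x_k$ and $y_1,\dots,y_k$, and put
\[
\alpha=\alpha_{m+1,m+1},\qquad\beta=\beta_{m+1,m+1},\qquad U=s\beta+\bar s\alpha,\qquad V=s\alpha+\bar s\beta.
\]
Since $c^2=\alpha^2+\beta^2+(a^2+\bar a^2)\alpha\beta$, we have $c^2-UV=\sigma(as)\sigma(a\bar s)\alpha\beta$.

\begin{theorem}\label{t:1}
For every $m\ge0$,
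\begin{equation}\label{e:main}
Z_\HT(2m+1;\bm x,\bm y;s)=\frac{(c-U)\,Z_{m+1}K_m+(c-V)\,Z_mK_{m+1}}{c^2-UV}.
\end{equation}
\end{theorem}

\begin{proof}
We show by induction that
\[
D=(c^2-UV)Z_\HT(2m+1)-(c-U)Z_{m+1}K_m-(c-V)Z_mK_{m+1}
\]
is zero. For $m=0$ this follows from $Z_\HT(1)=1$, $Z_1=c$ and $K_1=U$.

Let $m\ge1$. At $y_1=ax_1$, parts (c) of Lemmas \ref{l:K} and \ref{l:HT} reduce each of the three terms of $D$ to the corresponding term for $m-1$, with the same factor $sc^2B_mB_{m+1}$. So $D$ vanishes there. The quantities $U$ and $V$ are invariant under $(\bm x,\bm y,s)\to(\bar{\bm x},\bar{\bm y},\bar s)$. By parts (a) and (b), $D$ therefore vanishes whenever $y_j^2=a^{\pm2}x_i^2$ with $i,j\le m$. Since $D$ has width $2m$ in each of these variables,
\[
D=d\prod_{i,j=1}^m\alpha_{ij}\beta_{ij},
\]
where $d$ depends only on $a$, $s$, $x_{m+1}$ and $y_{m+1}$. It is enough to specialize the other variables so that $D$ vanishes and the product does not.

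If $m\ge2$, take $x_1=\bar ay_{m+1}$ and $x_2=ay_{m+1}$. Then $Z_\HT(2m+1)$, $Z_{m+1}$ and $K_{m+1}$ all vanish by parts (d). The product is not identically zero, so $d=0$.

If $m=1$, take $x_1=\bar ay_2$ and $y_1=\bar ax_2$. Then
\[
\alpha_{12}=\beta_{21}=0,\qquad \beta_{12}=\alpha_{21}=c,\qquad \alpha_{11}=\beta,\qquad\beta_{11}=\alpha.
\]
The three half-turn symmetric matrices of order $3$ give
\[
Z_\HT(3)=sc\,\beta_{11}\beta_{12}\beta_{21}+c^2\alpha_{11}\beta_{11}+\bar sc\,\alpha_{11}\alpha_{12}\alpha_{21}=c^2\alpha\beta.
\]
Also $Z_1=c$ and $K_1=V$. Lemma \ref{l:K}(c), with $y_1$ and $y_2$ interchanged, gives $Z_2=K_2=c^2\alpha\beta$. Hence
\[
D=c^2\alpha\beta\,\bigl[c^2-UV-(c-U)V-(c-V)c\bigr]=0,
\]
and again $d=0$.
\end{proof}

For $s=1$ we have $U=V=\alpha+\beta$, and both coefficients in \eqref{e:main} become
\[
\frac1{c+\alpha+\beta}=\frac{ax_{m+1}y_{m+1}}{\sigma(a)(ax_{m+1}+y_{m+1})(ay_{m+1}+x_{m+1})}.
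\]
This is Theorem 1 of \cite{RS}, where $K_m$ at $s=1$ is denoted by $Z^{(2)}_\HT(2m)$.

\subsection{The two values of the central entry}

Let $Z^{\pm}_\HT$ be the part of $Z_\HT(2m+1;\bm x,\bm y;s)$ which comes from the matrices with central entry $\pm1$.

\begin{theorem}\label{t:2}
One has
\[
Z^+_\HT=\frac{c\,Z_{m+1}K_m-V\,Z_mK_{m+1}}{c^2-UV},\qquad
Z^-_\HT=\frac{c\,Z_mK_{m+1}-U\,Z_{m+1}K_m}{c^2-UV}.
\]
\end{theorem}

\begin{proof}
By \eqref{e:Hh}, the substitution $s\to-s$ multiplies $Z^\pm_\HT$ by $\pm(-1)^m$. It multiplies $K_k$ by $(-1)^k$ and changes the signs of $U$ and $V$. Now separate the even and odd parts of \eqref{e:main}.
\end{proof}

\section{Determinant representations for homogeneous weights}

In the rest of the paper the weights $\alpha$, $\beta$, $c$ are positive and the same in all cells, and
\[
\Delta=\frac{\alpha^2+\beta^2-c^2}{2\alpha\beta}<1.
\]
We put $K_m(s)=Z_\HT(2m;s)/Z_m$, which is homogeneous of degree $m^2$ in the weights. Theorems \ref{t:1} and \ref{t:2} hold for all such weights by homogeneity and continuity. Up to a common factor,
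\begin{equation}\label{e:par}
(\alpha,\beta,c)=\begin{cases}
(\sin(\gamma-t),\,\sin(\gamma+t),\,\sin2\gamma),&\Delta=-\cos2\gamma,\quad 0<\gamma<\pi/2,\\
(1-t,\,1+t,\,2),&\Delta=-1,\quad\gamma=1,\\
(\sinh(\gamma-t),\,\sinh(\gamma+t),\,\sinh2\gamma),&\Delta=-\cosh2\gamma,\quad\gamma>0,
\end{cases}
\end{equation}
with $|t|<\gamma$.

\subsection{A Hankel determinant}

Write $s=\rme^\lambda$. In the three cases of \eqref{e:par} define a measure $\mu_\lambda$ on the real line as
\begin{equation}\label{e:mu}
\rme^{t\xi}\,\frac{\cosh((\pi/2-\gamma)\xi+\lambda)}{\cosh(\pi\xi/2)}\,d\xi,\qquad
\rme^{t\xi-|\xi|+\lambda\sgn\xi}\,d\xi,\qquad
2\sum_{k\text{ odd}}\rme^{tk-\gamma|k|+\lambda\sgn k}\,\delta_k,
\end{equation}
respectively. In each case $\mu_\lambda=s\mu^++\bar s\mu^-$, where $\mu^\pm$ are positive measures with infinite support which do not depend on $s$. The following lemma is obtained by the method of \cite{ICK,ZJ}; for $s=1$ and $\Delta\ne-1$ it is in \cite{BL}.

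\begin{lemma}\label{l:hankel}
For the weights \eqref{e:par},
\[
K_m(\rme^\lambda)=\frac{(\alpha\beta)^{m^2}}{\prod_{k<m}k!^2}\,D_m(\lambda),\qquad
D_m(\lambda)=\det_{0\le i,j<m}\Bigl(\int\xi^{i+j}\,d\mu_\lambda\Bigr).
\]
\end{lemma}

\begin{proof}
In the first case take $a=\rme^{\rmi\gamma}$, $x_i=\rme^{-\rmi(t+u_i)}$ and $y_j=\rme^{\rmi v_j}$, and divide all weights by $2\rmi$. The entries of the determinant \eqref{e:K} become $\Phi(t+u_i+v_j)$, where $\Phi(t)=s/\alpha+\bar s/\beta$. The denominator of $\Omega_m$ becomes $\prod_{i<j}\sin(u_i-u_j)\sin(v_i-v_j)$. Letting all $u_i$ and $v_j$ tend to zero, we get a determinant of Taylor coefficients,
\begin{equation}\label{e:taylor}
K_m(s)=(\alpha\beta)^{m^2}\det_{0\le i,j<m}\bigl([u^iv^j]\,\Phi(t+u+v)\bigr).
\end{equation}
The same formula follows in the second case by rescaling $\gamma$ and $t$ to zero, and in the third by making them imaginary. Finally $\int d\mu^+=1/\alpha$ and $\int d\mu^-=1/\beta$; in the first case this is the formula $\int\rme^{-p\xi}(1+\rme^{-\pi\xi})^{-1}d\xi=1/\sin p$ for $0<p<\pi$. Hence $\Phi^{(k)}(t)=\int\xi^k\,d\mu_\lambda$.
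\end{proof}

\subsection{A binomial determinant}

The next determinant is the one found in \cite{HM} by the technique of \cite{BDZ}. We include the short derivation.

\begin{lemma}\label{l:pascal}
If $\alpha=\beta=1$ and $c=\sqrt x$, then
\begin{equation}\label{e:pascal}
K_m(s)=\det_{0\le i,j<m}\Bigl(s\,\delta_{ij}+\bar s\sum_k\binom ik\binom jk x^{j-k}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $\sqrt x=2\cos\gamma$ and $t=0$. Put $p=\sin u/\sin(\gamma-u)$ and $r=\sin v/\sin(\gamma-v)$. From $\sin\gamma\,\sin(\gamma\pm(u+v))=\sin(\gamma\pm u)\sin(\gamma\pm v)-\sin u\sin v$ we obtain
\[
\Phi(u+v)=\frac{\sin\gamma}{\sin(\gamma-u)\sin(\gamma-v)}\Bigl(\frac s{1-pr}+\frac{\bar s}{(1+\sqrt x\,p)(1+\sqrt x\,r)-pr}\Bigr).
\]
Dropping the prefactor and expanding in $p,r$ instead of $u,v$ multiplies the matrix in \eqref{e:taylor} on both sides by invertible triangular matrices free of $s$. The coefficient of $p^ir^j$ in the bracket is $(-\sqrt x)^{i-j}$ times the entry in \eqref{e:pascal}. So the two sides of \eqref{e:pascal} agree up to a factor free of $s$. The matrices of order $2m$ with $H=m$ are block diagonal and have total weight $Z_m$. Hence the coefficient of $s^m$ is $1$ on both sides.
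\end{proof}

\section{Enumeration results}

\subsection{$x$-enumerations by the central height}

For a matrix with $k$ entries equal to $-1$ use the weight $x^k$ in the unrestricted case and the weight $x^{k/2}s^H$ in the half-turn symmetric case. Denote the total weights by $A(m;x)$ and $A_\HT(n;x,s)$. For the weights of Lemma \ref{l:pascal} we have $Z_m=c^mA(m;x)$ and $Z_\HT(n)=c^mA_\HT(n;x,s)$. So Lemma \ref{l:even} and Theorem \ref{t:1} give
\begin{align*}
A_\HT(2m;x,s)&=A(m;x)\,K_m(s),\\
A_\HT(2m+1;x,s)&=\frac{\sqrt x\,A(m+1;x)\,K_m(s)+A(m;x)\,K_{m+1}(s)}{s+\sqrt x+\bar s},
\end{align*}
with $K_m$ as in \eqref{e:pascal}.

For $x=1$ the sum in \eqref{e:pascal} equals $\binom{i+j}i$. The coefficients of $K_m$ then count the cyclically symmetric plane partitions in a cube of side $m$ by the number of unit cubes on the main diagonal \cite{CEKZ,Mit}. Thus the number of matrices of order $2m$ with a given $h$ is $A(m;1)$ times the number of such partitions with $h$ diagonal cubes. For odd order the first values are
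\begin{align*}
A_\HT(3;1,s)&=s+1+\bar s,\\
A_\HT(5;1,s)&=2s^2+5s+11+5\bar s+2\bar s^2,\\
A_\HT(7;1,s)&=7s^3+35s^2+161s+182+161\bar s+35\bar s^2+7\bar s^3.
\end{align*}

\subsection{Zeros of the generating polynomials}

Return to arbitrary positive weights with $\Delta<1$, and let $m\ge1$. Denote by $P_m(z)$ the sum of $z^hW(A)$ over the matrices of order $2m$, divided by $Z_m$. Denote by $R^\pm_m(z)$ the sum of $z^hW(A)$ over the matrices of order $2m+1$ with central entry $\pm1$.

\begin{theorem}\label{t:3}
All zeros of $P_m$, $R_m^+$ and $R_m^-$ are real and negative. In any interval $(-\tau,0)$ the number of zeros of $R^\pm_m$ differs from that of $P_m$ by at most $2$.
\end{theorem}

\begin{proof}
With $z=s^2$ we have $P_m(z)=s^mK_m(s)$. By Lemma \ref{l:hankel} this is a positive multiple of $\det(zM^++M^-)$, where $M^\pm$ are the positive definite moment matrices of $\mu^\pm$. So $P_m$ has $m$ negative zeros. By the minimax principle for the quotient of the two quadratic forms, they interlace weakly with the zeros of $P_{m+1}$.

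Let $G$ be the greatest common divisor of $P_m$ and $P_{m+1}$, and let $d$ be its degree. Then $P_m/G$ and $P_{m+1}/G$ have simple, strictly interlacing zeros.

By \eqref{e:Hh}, Theorem \ref{t:2} reads
\begin{align*}
qR_m^+&=(\alpha z+\beta)Z_mP_{m+1}-czZ_{m+1}P_m,\\
qR_m^-&=(\beta z+\alpha)Z_{m+1}P_m-cZ_mP_{m+1},
\end{align*}
where $q(z)=\alpha\beta(z^2+2\Delta z+1)$. Since $\Delta<1$, the polynomial $q$ is positive for $z\le0$. Hence $G$ divides $R^\pm_m$.

The first equation shows that $R_m^+/G$ alternates in sign along the $m+1-d$ zeros of $P_{m+1}/G$. Its degree is at most $m-d$, so it has one zero in each gap between them and no others. The second equation shows that $R^-_m/G$ alternates in sign along the $m-d$ zeros of $P_m/G$. Its degree is at most $m-1-d$, so again it has one zero in each gap and no others. Each interlacing changes the number of zeros in $(-\tau,0)$ by at most one, which gives the last statement.
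\end{proof}

Now choose $A$ at random with probability proportional to $W(A)$. A generating polynomial with zeros $-\zeta_i<0$ is that of a sum of independent Bernoulli variables with means $\theta_i=1/(1+\zeta_i)$; see \cite{Pit} for this classical device. So $h$ has the law of such a sum for even order, and also for odd order once the central entry is fixed.

Let $\theta_i$ and $\theta_i^\pm$ be the means which belong to $P_m$ and $R_m^\pm$. If $f$ is smooth on $[0,1]$ and $f(0)=0$, then $\sum f(\theta_i)=\int_0^1\#\{i:\theta_i>\theta\}f'(\theta)\,d\theta$. Theorem \ref{t:3} therefore gives
\begin{equation}\label{e:compare}
\Bigl|\sum_if(\theta^\pm_i)-\sum_if(\theta_i)\Bigr|\le2\int_0^1|f'(\theta)|\,d\theta.
\end{equation}

\section{Fluctuations of the central height}

For even order $\E\,\rme^{\lambda H}=D_m(\lambda)/D_m(0)$. When $-1\le\Delta<1$ we estimate this ratio by comparing $\mu_\lambda$ with a translate of the Meixner--Pollaczek weight, which is known to describe the free-fermion case of the domain wall model \cite{CP}.

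\subsection{Two lemmas on Meixner--Pollaczek polynomials}

Fix $\phi\in(0,\pi)$ and put $w(\eta)=\sin\phi\;\rme^{(2\phi-\pi)\eta}/\cosh\pi\eta$. The orthonormal polynomials $p_k$ of this weight on the real line are the Meixner--Pollaczek polynomials with parameter $1/2$. They satisfy \cite[Section 9.7]{KLS}
\begin{gather}
\sum_{k\ge0}p_k(\eta)\tau^k=(1-\rme^{\rmi\phi}\tau)^{-1/2+\rmi\eta}(1-\rme^{-\rmi\phi}\tau)^{-1/2-\rmi\eta},\label{e:gf}\\
(k+1)p_{k+1}+kp_{k-1}=b_kp_k,\qquad b_k=2\eta\sin\phi+(2k+1)\cos\phi.\label{e:rec}
\end{gather}
Let $\psi_k=\sqrt w\,p_k$, and let $\Pi_m$ be the orthogonal projection of $L^2(\mathbb R)$ onto the span of $\psi_0,\dots,\psi_{m-1}$. By the Christoffel--Darboux formula its kernel is
\begin{equation}\label{e:CD}
\Pi_m(\eta,\eta')=\frac m{2\sin\phi}\,\frac{\psi_m(\eta)\psi_{m-1}(\eta')-\psi_{m-1}(\eta)\psi_m(\eta')}{\eta-\eta'}.
\end{equation}

\begin{lemma}\label{l:MP}
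There is a constant $C$, depending only on $\phi$, such that for all $k,m\ge1$ and all real $\eta$
\[
k\psi_k(\eta)^2\le C(1+\eta^2),\qquad
\int\frac{k\psi_k(\eta)^2}{1+\eta^2}\,d\eta\le C,\qquad
\Bigl|\Pi_m(\eta,\eta)-\frac{\log m}\pi\Bigr|\le C(1+\eta^2).
\]
\end{lemma}

\begin{proof}
Put $N=1+\eta^2$. All constants below depend only on $\phi$.

For $|\tau|<1$ the argument of $(1-\rme^{\rmi\phi}\tau)/(1-\rme^{-\rmi\phi}\tau)$ lies in $(\phi-\pi,\phi)$. Since $w\le2\rme^{(2\phi-\pi)\eta-\pi|\eta|}$, formula \eqref{e:gf} gives
\[
\Bigl|\sum_k\psi_k(\eta)\tau^k\Bigr|\le\sqrt2\,|1-\rme^{\rmi\phi}\tau|^{-1/2}\,|1-\rme^{-\rmi\phi}\tau|^{-1/2}.
\]
The means of the right-hand side over the circles $|\tau|=r<1$ are bounded. By Cauchy's formula,
\begin{equation}\label{e:bounded}
|\psi_k(\eta)|\le C\quad\text{for all $k$ and $\eta$}.
\end{equation}

Next put $e_k=k^{-1/2-\rmi\eta}\rme^{\rmi k\phi}$. For each fixed $\eta$, Darboux's method applied to \eqref{e:gf} gives $\psi_k=2\re(\omega e_k)+o(k^{-1/2})$, where
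\[
\omega=\sqrt{w(\eta)}\;\frac{(1-\rme^{-2\rmi\phi})^{-1/2-\rmi\eta}}{\Gamma(1/2-\rmi\eta)},\qquad|\omega|^2=\frac1{2\pi}.
\]
We make this uniform in $\eta$ by means of the recurrence. Let $k\ge C_0N$ with $C_0$ large. Taylor expansion shows that
\begin{equation}\label{e:approx}
(k+1)e_{k+1}+ke_{k-1}-b_ke_k=O(Nk^{-3/2}).
\end{equation}
Let $E_k$ be the matrix whose columns are $(e_k,e_{k-1})^T$ and its complex conjugate. Its determinant is $2\rmi\,(k(k-1))^{-1/2}\sin\bigl(\phi-\eta\log\frac k{k-1}\bigr)$, so $E_k^{-1}=O(k^{1/2})$. Define $v_k$ by $(\psi_k,\psi_{k-1})^T=E_kv_k$. Then \eqref{e:rec} and \eqref{e:approx} give $v_{k+1}=(I+O(Nk^{-2}))v_k$. Hence $v_k$ has a limit $v_\infty$, and $v_k=(I+O(N/k))v_\infty$. By the asymptotics for fixed $\eta$, the coordinates of $v_\infty$ are $\omega$ and its conjugate. Therefore
\begin{equation}\label{e:square}
\psi_k(\eta)^2=\frac1{\pi k}+2\re\bigl(\omega^2k^{-1-2\rmi\eta}\rme^{2\rmi k\phi}\bigr)+O(Nk^{-2}),\qquad k\ge C_0N.
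\end{equation}

In particular $k\psi_k^2\le C$ for $k\ge C_0N$, and so $k\psi_k^2\le C+C_0N\psi_k^2$ for all $k$. This gives the first inequality by \eqref{e:bounded}, and the second because $\int\psi_k^2=1$.

For the third we sum $\psi_k^2$ over $k<m$. The terms with $k<C_0N$ contribute $O(N)$ by \eqref{e:bounded}, and so does the corresponding part of the harmonic series. For the other terms we use \eqref{e:square}. The oscillating part contributes $O(1+|\eta|)$ by partial summation, because the partial sums of $\rme^{2\rmi k\phi}$ are bounded.
\end{proof}

The next lemma is a limit theorem of Szeg\H o type. Controlling the error by the Hilbert--Schmidt norm of a commutator is a standard idea; see for instance \cite{LS}.

\begin{lemma}\label{l:szego}
Let $g\colon\mathbb R\to\mathbb C$ be continuously differentiable, with $\re g\ge1$ and $|g-1|+|g'|\le L\rme^{-|\eta|/L}$. Then, as $m\to\infty$,
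\[
\log\det_{0\le i,j<m}\Bigl(\int g\,\psi_i\psi_j\,d\eta\Bigr)=\frac{\log m}\pi\int\log g\,d\eta+O(1).
\]
If $g$ is allowed one jump, at a point $\eta_0\in[-1,1]$, the same holds with the error $O(\log\log m)$. The constants depend only on $\phi$ and $L$. The left-hand side means the sum of the principal logarithms of the eigenvalues.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_m$. For $0\le\tau\le1$ put $g_\tau=1+\tau(g-1)$ and $f_\tau=(g-1)/g_\tau$. Let $T_\tau$ be the operator $\Pi g_\tau\Pi$ on the range of $\Pi$. Since $\re g_\tau\ge1$, we have $\|T_\tau^{-1}\|\le1$. From
\[
\Pi(g-1)\Pi=T_\tau\,\Pi f_\tau\Pi+\Pi g_\tau(1-\Pi)f_\tau\Pi
\]
we obtain
\[
\frac d{d\tau}\log\det T_\tau=\Tr(\Pi f_\tau\Pi)+\Tr\bigl(T_\tau^{-1}\Pi g_\tau(1-\Pi)f_\tau\Pi\bigr).
\]
The increments of $g_\tau$ and of $f_\tau$ are at most those of $g$ in absolute value. So the squared Hilbert--Schmidt norms of $[\Pi,g_\tau]$ and $[\Pi,f_\tau]$ are at most
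\[
J=\iint|g(\eta)-g(\eta')|^2\,\Pi(\eta,\eta')^2\,d\eta\,d\eta',
\]
and the last trace is at most $J$ in absolute value. Integrating over $\tau$ gives
\[
\Bigl|\log\det T_1-\int\Pi(\eta,\eta)\log g(\eta)\,d\eta\Bigr|\le J.
\]
In view of the third inequality of Lemma \ref{l:MP}, it remains to bound $J$.

If there is no jump, $g$ is a Lipschitz function of the point $2\arctan\eta$ of the circle $\mathbb R/2\pi\mathbb Z$. This means that
\begin{equation}\label{e:lip}
|g(\eta)-g(\eta')|^2\le\frac{C(\eta-\eta')^2}{(1+\eta^2)(1+\eta'^2)}.
\end{equation}
Formula \eqref{e:CD} and the second inequality of Lemma \ref{l:MP} now give $J=O(1)$.

If there is a jump, \eqref{e:lip} still holds unless $\eta$ and $\eta'$ lie on opposite sides of $\eta_0$ and within distance $1$ of it. For those pairs Lemma \ref{l:MP}, formula \eqref{e:CD} and the Cauchy--Schwarz inequality give $\Pi(\eta,\eta')^2\le C\min(\log^2m,\,|\eta-\eta'|^{-2})$. They contribute at most $C\int_0^2r\min(\log^2m,r^{-2})\,dr=O(\log\log m)$.
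\end{proof}

\subsection{The roughening transition}

\begin{theorem}\label{t:4}
Fix positive weights with $\Delta<1$, written as in \eqref{e:par}. Let $H$ be the central height of a random half-turn symmetric alternating-sign matrix of order $n\ge2$, and let $m=\lfloor n/2\rfloor$.
\begin{itemize}
\item[\rm(a)] If $-1<\Delta<1$, then
\[
\E H=\frac{mt}\gamma+O(1),\qquad\Var H=\frac{2\log n}{\pi\arccos\Delta}+O(1).
\]
\item[\rm(b)] If $\Delta=-1$, then $\Var H=(2\pi^{-2}+o(1))\log n$.
\item[\rm(c)] If $-1\le\Delta<1$, the distribution function of $(H-\E H)/\sqrt{\Var H}$ differs from the standard normal one by $O((\log n)^{-1/2})$, uniformly on the real line.
\item[\rm(d)] If $\Delta<-1$, then for all $n$ and all $r\ge0$
\[
\mathbb P\bigl(|H-mt/\gamma|\ge r+5\bigr)\le2\rme^{\gamma(1-r^2)/2}.
\]
\end{itemize}
For odd $n$ all statements also hold conditionally on the central entry.
\end{theorem}

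\begin{proof}
First let $n=2m$, and put $\Lambda(\lambda)=\log\E\,\rme^{\lambda H}=\log(D_m(\lambda)/D_m(0))$.

Suppose that $-1\le\Delta<1$ and that $\lambda$ is real. Take $\phi=\pi/2+\pi t/(2\gamma)$ and substitute $\xi=(\pi\eta+\lambda)/\gamma$ in \eqref{e:mu}. Up to a factor free of $\lambda$, the measure $\mu_\lambda$ becomes $\rme^{t\lambda/\gamma}g_\lambda(\eta)w(\eta)\,d\eta$, with the function $g_\lambda$ given below. The Hankel determinant of a measure is invariant under translation. Hence
\begin{equation}\label{e:ratio}
\E\,\rme^{\lambda H}=\rme^{mt\lambda/\gamma}\,
\frac{\det\bigl(\int g_\lambda\psi_i\psi_j\,d\eta\bigr)}{\det\bigl(\int g_0\psi_i\psi_j\,d\eta\bigr)}.
\end{equation}

(a) With $\rho=\pi/(2\gamma)>1$ we have
\[
g_\lambda(\eta)=\frac{2\cosh\pi\eta\,\cosh((\rho-1)\pi\eta+\rho\lambda)}{\cosh(\rho\pi\eta+\rho\lambda)}
=1+\frac{\cosh((\rho-2)\pi\eta+\rho\lambda)}{\cosh(\rho\pi\eta+\rho\lambda)}.
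\]
By analyticity \eqref{e:ratio} holds in the complex disc $|\lambda|\le\gamma/2$. There the numerator and the denominator of the last fraction have arguments in $[-\pi/4,\pi/4]$, so $\re g_\lambda\ge1$. As $|\rho-2|<\rho$, Lemma \ref{l:szego} applies uniformly in the disc. Furthermore,
\[
\frac d{d\lambda}\int\log g_\lambda\,d\eta
=\rho\int\bigl[\tanh((\rho-1)\pi\eta+\rho\lambda)-\tanh(\rho\pi\eta+\rho\lambda)\bigr]d\eta
=\frac{2\lambda}{\pi-2\gamma},
\]
because $\int(\tanh(k\eta+b)-\sgn\eta)\,d\eta=2b/k$ for $k>0$. Since $\pi-2\gamma=\arccos\Delta$, we obtain
\begin{equation}\label{e:mgf}
\Lambda(\lambda)=\frac{mt}\gamma\,\lambda+\frac{\log m}{\pi\arccos\Delta}\,\lambda^2+O(1),\qquad|\lambda|\le\gamma/2.
\end{equation}
The error is analytic and uniformly bounded in the disc, so its derivatives at $0$ are bounded. This proves (a).

(b) Now $g_\lambda(\eta)=1+\exp(-2\pi\eta\sgn(\pi\eta+\lambda))$, with a jump at $-\lambda/\pi$. The derivative of $\int\log g_\lambda\,d\eta$ with respect to $\lambda$ is
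\[
\pi^{-1}\bigl[\log(1+\rme^{2\lambda})-\log(1+\rme^{-2\lambda})\bigr]=2\lambda/\pi.
\]
For $0<\lambda\le1$, Lemma \ref{l:szego} therefore gives
\[
\Lambda(\lambda)+\Lambda(-\lambda)=2\pi^{-2}\lambda^2\log m+O(\log\log m).
\]
By Theorem \ref{t:3}, $\Lambda(\lambda)=-m\lambda+\sum_i\log(1-\theta_i+\theta_i\rme^{2\lambda})$, and so $|\Lambda'''|\le2\Lambda''$ on the real line. Hence $\Lambda(\lambda)+\Lambda(-\lambda)$ lies between $\rme^{-2\lambda}\lambda^2\Var H$ and $\rme^{2\lambda}\lambda^2\Var H$. Letting $m\to\infty$ and then $\lambda\to0$ proves (b).

(c) The third absolute central moment of a Bernoulli variable is at most its variance. So the Berry--Esseen theorem bounds the difference by $C/\sqrt{\Var H}$, and (c) follows from (a) and (b).

(d) By \eqref{e:mu}, for every odd $k\ne1$,
\[
\mu_{\lambda+2\gamma}(\{k\})=\rme^{2t}\mu_\lambda(\{k-2\}).
\]
For $k=1$ the left-hand side is $\rme^{2\gamma+2\lambda}$ times the right-hand side. By the Cauchy--Binet formula, $D_m(\lambda)$ is the sum of $\prod_{i<j}(k_i-k_j)^2\prod_i\mu_\lambda(\{k_i\})$ over odd $k_1<\dots<k_m$, and the exceptional point occurs at most once in each term. Hence, for $\lambda\ge0$,
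\[
D_m(\lambda+2\gamma)\le\rme^{2mt+2\gamma+2\lambda}D_m(\lambda).
\]
Iteration gives
\begin{equation}\label{e:AF}
\E\exp\bigl(2\gamma j(H-mt/\gamma)\bigr)\le\rme^{2\gamma j^2}
\end{equation}
for integers $j\ge0$. Reversing the columns changes the signs of both $H$ and $t$, so \eqref{e:AF} holds for negative $j$ too. Markov's inequality, with $|j|$ the integer nearest to $r/2$, gives (d), even with $r$ in place of $r+5$.

Now let $n=2m+1$ and condition on the central entry. Apply \eqref{e:compare} with $f(\theta)=\theta$ and with $f(\theta)=\theta(1-\theta)$, and use \eqref{e:Hh}. It follows that the mean and the variance of $H$ differ by $O(1)$ from those for order $2m$. This gives (a) and (b). Statement (c) follows as before, since by Theorem \ref{t:3} the law of $h$ is again that of a sum of independent Bernoulli variables.

Next take $f(\theta)=\log(1-\theta+\theta\rme^{2\lambda})$ with real $\lambda$. Then \eqref{e:compare} and \eqref{e:Hh} show that $\log\E\,\rme^{\lambda H}$ differs from its value for order $2m$ by at most $5|\lambda|$. So \eqref{e:AF} holds with the extra factor $\rme^{10\gamma|j|}$, which gives (d).

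Finally, the unconditioned law is a mixture of two laws whose means and variances differ by $O(1)$. Statements (a)--(d) pass to such a mixture.
\end{proof}

The uniform measure corresponds to $\gamma=\pi/3$ and $t=0$, and then
\[
\Var H=\frac6{\pi^2}\log n+O(1).
\]
In this case \eqref{e:mgf} with $\lambda=\rmi\vartheta/2$ also confirms, for $|\vartheta|\le\pi/3$, the exponent $-3\vartheta^2/(4\pi^2)$ which Mitra and Nienhuis predicted for the characteristic polynomial of the Pascal matrix \cite{MN,Mit}.

The constant in Theorem \ref{t:4} is twice the one suggested by the whole-plane free field of \cite{DKLM,OAI}, as one expects at the tip of a cone of angle $\pi$. Our proof uses the half-turn symmetry in an essential way, and does not give the corresponding statement for unrestricted alternating-sign matrices.

\end{document}
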